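\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\title[Symmetry breaking for positively curved plates]{Symmetry breaking and uniqueness for plates with prescribed positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider minimizers of the bending energy $\int|D^2v|^2$ on the disc under the Monge-Amp\`ere constraint $\det D^2v=f$, where $f$ is positive and radial. Lewicka, Ochoa and Pakzad proved that the radial solution is always a critical point, and that it is the unique minimizer when $f$ is nonincreasing. We show that in general it is not a minimizer. For a set of smooth data that is dense in $L^1$, no minimizer is radial, there is a continuum of minimizers, and the radial energy exceeds the minimum by any prescribed factor. Symmetry also breaks for an explicit family of polynomials $f$, and for the Willmore energy of isometric immersions of positively curved discs. For both problems we give a criterion for symmetry and uniqueness that does not require monotonicity.
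\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

This paper concerns the symmetry and uniqueness of solutions to the following variational problem on the unit disc $B\subset\R^2$:
\begin{equation}\label{MA}
\text{minimize } E(v)=\int_B|D^2v|^2\,dx\quad\text{over}\quad
\cA_f=\{v\in W^{2,2}(B):\ \det D^2v=f\ \text{a.e.}\}.
\end{equation}
Here $f$ lies between two positive constants. Adding an affine function to $v$, or changing its sign, affects neither the energy nor the constraint. Functions related in this way will be called {\it equivalent}.

Problem \eqref{MA} describes the equilibrium of a thin prestrained plate with a free edge. The function $v$ is the out-of-plane displacement, and $f$ is the linearized curvature of the prestrain. The model was derived from three-dimensional elasticity by Lewicka-Ochoa-Pakzad \cite{LOP}; see \cite{FJM} for $f=0$, and \cite{LMP,LM} for related models. When $f=f(r)$ is radial, $\cA_f$ contains the radial convex function $u_f$ given by
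\[
u_f'(r)=\Big(2\int_0^r sf(s)\,ds\Big)^{1/2},\qquad u_f(0)=0.
\]

Problem \eqref{MA} is the small slope version of the bending theory of non-Euclidean plates \cite{ESK,LP}. Given a smooth metric $\gamma$ on a closed disc $\overline D$, that theory asks one to
\begin{equation}\label{Iso}
\text{minimize } W(\Psi)=\int_D|h_\Psi|^2\,dV_\gamma\quad\text{over isometric immersions }\Psi\in W^{2,2}(D;\R^3),
\end{equation}
where $h_\Psi$ is the second fundamental form. Since $(\tr h_\Psi)^2=|h_\Psi|^2+2K$, where $K$ is the Gauss curvature of $\gamma$, this is the same as minimizing the Willmore energy. We consider rotationally symmetric metrics
\begin{equation}\label{metric}
\gamma=dr^2+A(r)^2d\theta^2,\qquad 0\le r\le R,\qquad K=-A''/A>0,\qquad A'\ge0.
\end{equation}
Each of them is realized by the surface of revolution
\[
\Psi_\gamma(r,\theta)=\Big(A\cos\theta,\ A\sin\theta,\ \int_0^r\sqrt{1-A'(s)^2}\,ds\Big).
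\]

In both problems the constraint is closed under weak convergence in $W^{2,2}$, so minimizers exist by the direct method. The question is whether they are $u_f$ and $\Psi_\gamma$.

\subsection{Previous results and difficulties}
The multiplicity of minimizers of \eqref{MA} was first studied in \cite{LOP}. For negative $f$, one-parameter families of minimizers were exhibited there. For positive radial $f$, it was shown that $u_f$ is the unique minimizer if $f$ is nonincreasing, and that $u_f$ is a critical point for every smooth $f$. Hornung proved the stationarity of rotationally symmetric configurations in great generality, for \eqref{MA} in \cite{H1} and for \eqref{Iso} in \cite{H2}. These works leave open whether the symmetric solution minimizes for every positive radial curvature. To our knowledge, no positive $f$ with two inequivalent minimizers was known either.

In experiments, positively curved discs typically form axisymmetric domes \cite{KES}. Zhang-Moshe-Sharon \cite{ZMS} recently found a loss of symmetry when the total curvature exceeds $4\pi$, so that no isometric surface of revolution is available. The examples below have total curvature less than $2\pi$.

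The closest mathematical analogue of our results is the work of Guerra-Koch-Lindberg \cite{GKL} on a question of H\'elein. They showed that, among planar maps with a prescribed radial Jacobian, the radial stretching need not minimize the Dirichlet energy. They also gave a sufficient condition for minimality which compares the Jacobian with its averages. General maps with a prescribed Jacobian are flexible, however, and gradients of convex functions are not.

This rigidity is the main difficulty. For $f>0$, every element of $\cA_f$ is convex up to a sign, and is then determined by its boundary values. Hence $u_f$ admits no compactly supported variations. A competitor has to be a nonradial exact solution of the Monge-Amp\`ere equation with a radial right-hand side, and its Hessian has to be controlled in $L^2$ up to the boundary.

\subsection{Statements of the main results}
We call $g\in C^\infty(\R)$ a {\it profile} if $g\ge0$, $g=0$ on $(-\infty,0]$, and $g\not\equiv0$ on $[0,1]$. Our first theorem answers the above question in the negative.

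\begin{thm}[Symmetry breaking under the Monge-Amp\`ere constraint]\label{thm1}
Let $f_0$ be positive, radial and real analytic on $\overline B$, and let $g$ be a profile. For $0<\e<1/2$, set
\[
f_\e(x)=f_0(x)+\frac1\e\,g\Big(\frac{|x|-1+\e}{\e}\Big).
\]
\begin{enumerate}
\item[(i)] As $\e\to0$, the quantity $\e E(u_{f_\e})$ has a finite positive limit, whereas
\[
c\,\e^{-1/2}\le\min_{\cA_{f_\e}}E=o(\e^{-1})
\]
for some $c=c(g)>0$. In particular, $E(u_{f_\e})/\min_{\cA_{f_\e}}E\to\infty$.
\item[(ii)] For all small $\e$, no minimizer of \eqref{MA} with $f=f_\e$ is equivalent to a radial function, and there is a continuum of pairwise inequivalent minimizers.
\end{enumerate}
\end{thm}

We prove Theorem \ref{thm1} in Section \ref{sec4}. The same phenomenon occurs in the geometrically nonlinear problem.

\begin{thm}[Symmetry breaking for isometric immersions]\label{thm2}
Let $0<r_0<\pi/2$, and let $g$ be a profile with $\int_0^1g<\cot r_0$. Let $\gamma_\e=dr^2+A(r)^2d\theta^2$, $0\le r\le r_0+\e$, be the smooth metric with Gauss curvature
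\[
K_\e(r)=1+\frac1\e\,g\Big(\frac{r-r_0}{\e}\Big).
\]
Then $W(\Psi_{\gamma_\e})/\min W\to\infty$ as $\e\to0$. For all small $\e$, no minimizer of \eqref{Iso} is rotationally symmetric, and there is a continuum of minimizers, no two of which differ by a Euclidean motion.
\end{thm}

The proof of Theorem \ref{thm2} is in Section \ref{sec5}. Concentration of the curvature is not necessary for symmetry to break, and the radial solution can fail to be even a local minimizer.

\begin{thm}[Instability for a polynomial right-hand side]\label{thm3}
Let $f=\delta+|x|^{10}$ with $\delta>0$ sufficiently small, and let $0<\alpha<1$. Then every $C^{2,\alpha}(\overline B)$ neighborhood of $u_f$ contains some $v\in\cA_f$ with $E(v)<E(u_f)$. The conclusions of Theorem \ref{thm1}(ii) hold for this $f$.
\end{thm}

Theorem \ref{thm3} is proved in Section \ref{sec6}. Our last result goes in the opposite direction. To state it for both problems at once, we use in \eqref{MA} the notation $A(r)=r$, $K=f$ and $R=1$. We define
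\begin{equation}\label{kl}
\begin{gathered}
X(r)=\Big(2\int_0^rAA'K\,ds\Big)^{1/2},\qquad \kappa=\frac{KA^2}{X^2},\\
J(r)=\int_r^R\frac{\kappa^2-1}{A}\,ds,\qquad \lambda=-\kappa+A'J.
\end{gathered}
\end{equation}
Thus $\kappa(r)$ is the ratio of $K(r)$ to a weighted mean of $K$ over $[0,r]$.

\begin{thm}[A criterion for symmetry and uniqueness]\label{thm4}
Consider either \eqref{MA} with $f$ radial, measurable and between two positive constants, or \eqref{Iso} with $\gamma$ as in \eqref{metric}. Assume that $\lambda\le1$ almost everywhere. Then $u_f$ is the unique minimizer of \eqref{MA} up to equivalence, respectively $\Psi_\gamma$ is the unique minimizer of \eqref{Iso} up to Euclidean motions. The assumption holds in each of the following cases:
\begin{enumerate}
\item[(i)] in either problem, $\kappa\le1$, which is true whenever $K$ is nonincreasing;
\item[(ii)] in \eqref{MA}, $f$ is nondecreasing and $\sup f\le e\inf f$.
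\end{enumerate}
\end{thm}

We prove Theorem \ref{thm4} in Section \ref{sec7}.

\begin{rem}
We add three comments on these statements.
\begin{enumerate}
\item[(1)] In Theorem \ref{thm1} we have $\|f_\e-f_0\|_{L^1(B)}\le2\pi\int_0^1g$, and $g$ may be arbitrarily small. Positive polynomials in $|x|^2$ are admissible choices of $f_0$. Hence, for each $\Lambda>1$, the smooth positive radial $f$ with $E(u_f)>\Lambda\min_{\cA_f}E$ are dense in $L^1(B)$ among nonnegative radial functions.
\item[(2)] For \eqref{MA} with nonincreasing $f$, Theorem \ref{thm4} recovers the uniqueness theorem of \cite{LOP} for bounded data. The condition $\kappa\le1$ parallels the averaging condition of \cite{GKL}.
\item[(3)] We do not determine the exact order of the minimal energy in Theorem \ref{thm1}(i), and we do not claim that the condition $\lambda\le1$ is necessary. As is usual for \eqref{Iso}, self-intersections are allowed, and the competitors in Theorem \ref{thm2} may have them.
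\end{enumerate}
\end{rem}

\subsection{On the proofs of the main results}
We work with the Hessian, or the second fundamental form, as the unknown. Its radial, mixed and tangential components $L,M,N$ satisfy the same first order system in both problems, together with
\[
L=\frac{K+M^2}{N}.
\]
Suppose that $K$ is of size $1/\e$ in an annulus of width $\e$. The annulus then carries an energy close to $\int K^2/N^2$, and this is small relative to $1/\e$ when $N$ is large. We make $N$ large by rolling the inner part of the plate into a nearly cylindrical shape, at a cost that does not depend on $\e$. Near the two points where the axis direction is tangent to the boundary, $N$ is not large initially. There the curvature of the annulus raises $N$ quickly enough to keep the energy density integrable.

To obtain an exact solution, we continue the rolled shape across the annulus by solving a Cauchy problem for an elliptic system. The coefficients are of size $1/\e$. However, if $A^2N^2$ is taken as the unknown, the large term in its equation becomes a known function of $r$ and can be subtracted. The remaining system falls under the abstract Cauchy-Kovalevskaya theorem with constants independent of $\e$.

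Theorems \ref{thm3} and \ref{thm4} come from an exact formula for the energy in terms of $\lambda$. This function is the Lagrange multiplier of the symmetric solution; a multiplier was used in \cite{LOP} to prove criticality.

\medskip
Section \ref{sec2} contains the common formulation of the two problems and the energy formula. Section \ref{sec3} treats the Cauchy problem in a thin annulus. Sections \ref{sec4}--\ref{sec7} contain the proofs of Theorems \ref{thm1}--\ref{thm4}, in that order.

\section{An equivalent form of the two problems}\label{sec2}

\subsection{The Gauss-Codazzi system}
Let $A,K,R$ be as in Theorem \ref{thm4}, without any assumption on $\lambda$. In the orthonormal frame $(\p_r,A^{-1}\p_\theta)$, we write a symmetric tensor as
\[
h=\begin{pmatrix}L&M\\ M&N\end{pmatrix}.
\]
Let $\cS$ be the set of $h\in L^2(A\,dr\,d\theta)$ that satisfy
\begin{equation}\label{GC}
(AN)_r=A'L+M_\theta,\qquad (A^2M)_r=AL_\theta,\qquad LN-M^2=K.
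\end{equation}
The first two equations are understood in distributions on $\{0<r<R\}$, and the third almost everywhere. We put
\[
\cE(h)=\int_0^R\!\!\int_0^{2\pi}|h|^2A\,d\theta\,dr.
\]

If $v\in\cA_f$, then $h=D^2v$ has the components
\begin{equation}\label{polar}
L=v_{rr},\qquad M=(v_\theta/r)_r,\qquad N=v_r/r+v_{\theta\theta}/r^2,
\end{equation}
so $h\in\cS$ and $\cE(h)=E(v)$. If $\Psi$ is a $W^{2,2}$ isometric immersion, then \eqref{GC} is the Gauss-Codazzi system of $h_\Psi$; it remains valid at this regularity by mollification. Hence $h_\Psi\in\cS$ and $\cE(h_\Psi)=W(\Psi)$.

Conversely, let $h\in\cS$ be smooth on the closed disc. In the first problem $h$ is the Hessian of a function in $\cA_f$, by the Poincar\'e lemma. In the second it is the second fundamental form of an isometric immersion, by Bonnet's theorem.

The symmetric solutions $u_f$ and $\Psi_\gamma$ correspond to the tensor $h^0$ with
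\[
N^0=X/A,\qquad L^0=K/N^0=\kappa N^0,\qquad M^0=0.
\]
The functions $N^0$, $L^0$ and $\kappa$ lie between positive constants, and $X'=A'L^0$. In the second problem, $X^2=1-A'^2$.

We shall use two known regularity results. If $v\in\cA_f$, then $v$ or $-v$ is convex; this is a theorem of \v Sver\'ak, proved in \cite{LMP}. A $W^{2,2}$ isometric immersion of a smooth metric of positive curvature is smooth in the interior, by Hornung-Vel\v ci\'c \cite{HV}. In both problems, therefore, either $h$ or $-h$ is positive definite almost everywhere.

\begin{lem}[Symmetric solutions]\label{sym}
The only elements of $\cS$ that are independent of $\theta$ are $\pm h^0$. Consequently, if the minimum in \eqref{MA} or \eqref{Iso} is less than $\cE(h^0)$, then no minimizer is rotationally symmetric, and there is a continuum of minimizers whose tensors $h$ are pairwise distinct up to sign.
\end{lem}

\begin{proof}
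Let $h\in\cS$ be independent of $\theta$. Then $A^2M$ is constant, and $M\in L^2(A\,dr)$ forces $M=0$. The function $AN$ is locally absolutely continuous, with
\[
(A^2N^2)'=2AA'LN=2AA'K.
\]
Thus $A^2N^2-X^2$ is constant, and $N\in L^2(A\,dr)$ forces this constant to vanish. Since $N$ is continuous and has no zeros, $h=\pm h^0$.

Now let $h$ be the tensor of a minimizer, with $\cE(h)<\cE(h^0)$. By the first part, $h$ depends on $\theta$. The angles $\omega$ with $h(r,\theta+\omega)=\pm h(r,\theta)$ form a closed subgroup of the circle. If this were the whole circle, then $h$ would be invariant under all rotations, because every angle is twice another one. So the subgroup is finite, and the rotations of the minimizer give the required continuum.
\end{proof}

\subsection{An exact formula for the energy}

\begin{lem}[Energy relative to the symmetric solution]\label{id}
Let $h\in\cS$ and $\phi=h-h^0$. Then
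\begin{equation}\label{ident}
\cE(h)-\cE(h^0)=\int_0^R\!\!\int_0^{2\pi}\big(|\phi|^2+2\lambda\det\phi\big)A\,d\theta\,dr.
\end{equation}
\end{lem}

\begin{proof}
Let $\Sigma=h^0+\lambda\cof h^0$. This tensor is diagonal and independent of $\theta$. It is square integrable, since $|J(r)|\le C(1+|\log r|)$. From \eqref{kl} and $X'=A'\kappa N^0$ we obtain
\[
A\Sigma_{11}=X(\kappa+\lambda)=A'XJ,\qquad
\Sigma_{22}=N^0(1-\kappa^2+\kappa A'J)=(XJ)'.
\]
Let $\bar L$ and $\bar N$ be the averages in $\theta$ of the diagonal entries of $\phi$, and set $Y=A\bar N$. The first equation in \eqref{GC} is linear, so $Y'=A'\bar L$. For $0<\rho<R$, it follows that
\[
\int_\rho^R\!\!\int_0^{2\pi}\Sigma:\phi\;A\,d\theta\,dr=2\pi\int_\rho^R(XJY)'\,dr=-2\pi(XJY)(\rho).
\]
We have $XJ\to0$ as $\rho\to0$. Also $\int_0^RY^2/A\,dr<\infty$, so $Y\to0$ along a sequence $\rho\to0$. Hence the integral of $\Sigma:\phi$ over the disc vanishes.

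Finally, $\det h=\det h^0$ gives $\cof h^0:\phi=-\det\phi$. Therefore $\lambda\det\phi$ is integrable, and its integral equals that of $h^0:\phi$. Expanding $|h^0+\phi|^2$ yields \eqref{ident}.
\end{proof}

\section{The Cauchy problem in a thin annulus}\label{sec3}

For $\rho>0$, let $\mathcal B_\rho$ be the Banach algebra of bounded holomorphic $2\pi$-periodic functions on $\{|\operatorname{Im}\theta|<\rho\}$ that are real on $\R$. We denote its supremum norm by $\|\cdot\|_\rho$. Cauchy's estimate reads
\[
\|\p_\theta U\|_{\rho'}\le\frac{\|U\|_\rho}{\rho-\rho'}\qquad\text{for }\rho'<\rho.
\]
We recall the abstract Cauchy-Kovalevskaya theorem, for this scale of spaces.

\begin{thm}[Nirenberg \cite{Ni}, Nishida \cite{Ns}]\label{CK}
Let $b,C_0,\rho_0>0$. Suppose that, for all $0<\rho'<\rho<\rho_0$, the map $F$ is continuous from $[0,1]\times\{U\in\mathcal B_\rho^2:\|U\|_\rho<b\}$ to $\mathcal B_{\rho'}^2$, and that on this set
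\[
\|F(t,U)-F(t,V)\|_{\rho'}\le\frac{C_0\|U-V\|_\rho}{\rho-\rho'},\qquad
\|F(t,0)\|_\rho\le\frac{C_0}{\rho_0-\rho}.
\]
Then there is $T=T(b,C_0,\rho_0)>0$ such that the problem $U_t=F(t,U)$, $U(0)=0$, has a solution $U\in C^1([0,T];\mathcal B_{\rho_0/2}^2)$ with $\|U(t)\|_{\rho_0/2}<b$.
\end{thm}

The next lemma is the main tool for Theorems \ref{thm1} and \ref{thm2}.

\begin{lem}[Continuation across a layer of large curvature]\label{layer}
Let $\Lambda\ge1$ and $\rho_0>0$. There are $\e_0,C>0$, depending only on $\Lambda$ and $\rho_0$, such that the following holds for $0<\e\le\e_0$. Let $A$ and $K$ be smooth on $[r_0,r_0+\e]$, with
\[
\Lambda^{-1}\le A\le\Lambda,\qquad 0\le A'\le\Lambda,\qquad 0<\e K\le\Lambda.
\]
Let $N_0,M_0\in\mathcal B_{\rho_0}$ have norms at most $\Lambda$. Assume that $N_0>0$ on $\R$, and that $\operatorname{Re}N_0^2\ge\Lambda^{-1}$ on the strip. Put
\[
I(r)=2\int_{r_0}^rAA'K\,ds.
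\]
Then \eqref{GC} has a smooth solution $h$ on $\{r_0\le r\le r_0+\e\}$ with $(N,M)=(N_0,M_0)$ at $r=r_0$, and
\begin{equation}\label{layerE}
\int_{r_0}^{r_0+\e}\!\!\int_0^{2\pi}|h|^2A\,d\theta\,dr
\le(1+C\e^{1/4})\int_{r_0}^{r_0+\e}\!\!\int_0^{2\pi}\frac{K^2A^3}{A(r_0)^2N_0^2+I}\,d\theta\,dr+C.
\end{equation}
\end{lem}

\begin{proof}
{\it Step 1: Removal of the large term.} Set $Z=A^2N^2$ and $Y=A^2M$, and eliminate $L=(K+M^2)/N$. As long as $N>0$, the system \eqref{GC} is equivalent to
\begin{equation}\label{ZY}
\begin{aligned}
Z_r&=2AA'K+2A'A^{-3}Y^2+2A^{-2}Z^{1/2}\,Y_\theta,\\
Y_r&=\p_\theta\big[(KA^2+A^{-2}Y^2)Z^{-1/2}\big].
\end{aligned}
\end{equation}
Let $\eta=\e^{1/4}\le1$, and write $r=r_0+\eta^3t$ with $0\le t\le\eta$. We introduce new unknowns $z$ and $w$ by
\[
Z=A(r_0)^2N_0^2+I(r)+z,\qquad y:=\eta Y=\eta A(r_0)^2M_0+w.
\]
Then \eqref{ZY} and the initial conditions become
\begin{equation}\label{zw}
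\begin{aligned}
z_t&=2\eta A'A^{-3}y^2+2\eta^2A^{-2}Z^{1/2}\,y_\theta,\\
w_t&=\p_\theta\big[(\e KA^2+\eta^2A^{-2}y^2)Z^{-1/2}\big],\qquad z(0)=w(0)=0.
\end{aligned}
\end{equation}

{\it Step 2: Existence.} Extend $A$, $A'$, $\e K$ and $I$, as functions of $t$, by constants for $t\ge\eta$. They are continuous and bounded in terms of $\Lambda$, and $0\le I\le2\Lambda^3$. Take $b=\Lambda^{-3}/2$. If $\|z\|_\rho<b$, then $\operatorname{Re}Z\ge b$ on the strip. Hence the principal branches of $Z^{\pm1/2}$ are bounded and Lipschitz functions of $z$ in $\mathcal B_\rho$.

Each term in \eqref{zw} contains at most one $\theta$-derivative. By Cauchy's estimate, the hypotheses of Theorem \ref{CK} hold with $C_0=C_0(\Lambda,\rho_0)$. We choose $\e_0\le1$ so that $\e_0^{1/4}\le T$. The solution then exists for $0\le t\le\eta$, that is, on the whole annulus. The coefficients are smooth there, so repeated differentiation of \eqref{zw} shows that the solution is smooth.

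{\it Step 3: The energy.} The right-hand side of \eqref{zw} is bounded in $\mathcal B_{\rho_0/4}$ by a constant depending only on $\Lambda$ and $\rho_0$. Therefore $|z|+|w|\le C\eta$ for real $\theta$. This gives
\[
|M|\le C,\qquad C^{-1}\le N\le C,\qquad
\frac1{N^2}\le\frac{(1+C\eta)A^2}{A(r_0)^2N_0^2+I}.
\]
It follows that
\[
|h|^2=\frac{(K+M^2)^2}{N^2}+2M^2+N^2\le\frac{K^2}{N^2}+C(1+K).
\]
Since $\int_{r_0}^{r_0+\e}K\,dr\le\Lambda$, we obtain \eqref{layerE}.
\end{proof}

\begin{rem}[Gluing]\label{glue}
Suppose that $A$ and $K$ are smooth across $r=r_0$, and that $(N_0,M_0)$ is the trace of a smooth solution of \eqref{GC} on $\{r\le r_0\}$. By \eqref{ZY}, all derivatives of a solution at $r=r_0$ are determined by its trace. Hence the two solutions join to form a smooth one.
\end{rem}

For a profile $g$, we write $G(s)=\int_0^sg$. For $\beta>0$ and a positive function $\sigma(\theta)$, let
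\[
\mathcal J_\beta(\sigma)=\int_0^1\!\!\int_0^{2\pi}\frac{g(s)^2}{\sigma(\theta)^2+\beta G(s)}\,d\theta\,ds.
\]

\begin{lem}[Rolling reduces the layer energy]\label{roll}
If $\sigma_a\to\infty$ almost everywhere as $a\to\infty$, then $\mathcal J_\beta(\sigma_a)\to0$.
\end{lem}

\begin{proof}
On $[0,1]$ we have $g(s)^2=2\int_0^sgg'\le2\|g'\|_{L^\infty(0,1)}G(s)$. So the integrand is at most $2\|g'\|_{L^\infty(0,1)}/\beta$, whatever $\sigma_a$ is. The claim follows by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Here $A=r$, $K=f_\e$ and $r_0=1-\e$. In the annulus $T_\e=B\setminus B_{r_0}$ we write $r=r_0+\e s$. As $\e\to0$, we have
\begin{equation}\label{lim1}
\e K\to g(s),\qquad I(r)\to2G(s),\qquad\text{uniformly for }0\le s\le1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\it Step 1: The energy of the radial solution.} Let $m=2\int_0^1rf_0\,dr$. On $B_{r_0}$ we have $u_{f_\e}=u_{f_0}$, whose energy is bounded. On $T_\e$ we have $X^2\to m+2G(s)$ uniformly, and
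\[
|h^0|^2=\frac{K^2r^2}{X^2}+\frac{X^2}{r^2}.
\]
By \eqref{lim1},
\begin{equation}\label{rad}
\lim_{\e\to0}\e E(u_{f_\e})=2\pi\int_0^1\frac{g^2}{m+2G}\,ds\in(0,\infty).
\end{equation}

{\it Step 2: A rolled core.} Fix $a>0$. Let $v_a$ be the convex solution of
\[
\det D^2v_a=f_0\quad\text{in }B,\qquad v_a=\frac a2x_1^2\quad\text{on }\p B.
\]
It exists, and is smooth and uniformly convex on $\overline B$, by Caffarelli-Nirenberg-Spruck \cite{CNS}. It is real analytic on $\overline B$ by Morrey's theorem on analyticity up to the boundary \cite{Mo}. If $f_0\equiv1$, one may simply use $\frac12(ax_1^2+x_2^2/a)$ in its place.

Convexity along the chords parallel to the $x_2$-axis gives $v_a\le\frac a2x_1^2$ in $B$. Hence $\p_rv_a\ge a\cos^2\theta$ on $\p B$. Moreover, $\p_\theta^2v_a=a(\sin^2\theta-\cos^2\theta)$ on $\p B$. Let $\sigma_a(\theta)>0$ be the component $N$ of $D^2v_a$ at $r=1$. By \eqref{polar},
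\begin{equation}\label{sig}
\sigma_a(\theta)\ge a\sin^2\theta.
\end{equation}

{\it Step 3: The upper bound.} Let $N_0$ and $M_0$ be the components of $D^2v_a$ on the circle $r=1-\e$. Since $v_a$ is analytic in a neighborhood of $\overline B$, the hypotheses of Lemma \ref{layer} hold for all small $\e$. The constants $\Lambda$ and $\rho_0$ depend on $a$, $f_0$ and $g$, but not on $\e$.

By Remark \ref{glue}, the tensor $D^2v_a|_{B_{r_0}}$ extends to a smooth solution of \eqref{GC} on $\overline B$ with $K=f_\e$. This solution is the Hessian of some $v_{a,\e}\in\cA_{f_\e}$. The energy of $v_{a,\e}$ on $B_{r_0}$ is at most $E(v_a)$. Also, $N_0\to\sigma_a$ uniformly as $\e\to0$. Thus \eqref{layerE} and \eqref{lim1} give
\[
\limsup_{\e\to0}\ \e\min_{\cA_{f_\e}}E\le\limsup_{\e\to0}\ \e E(v_{a,\e})\le\mathcal J_2(\sigma_a).
\]
Now let $a\to\infty$. By \eqref{sig} and Lemma \ref{roll}, the right-hand side tends to zero. Hence $\min_{\cA_{f_\e}}E=o(\e^{-1})$. Together with \eqref{rad} and Lemma \ref{sym}, this proves (ii).

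{\it Step 4: The lower bound.} Let $v\in\cA_{f_\e}$. We may assume that $v$ is convex, so that $L,N>0$ and $LN\ge f_\e$. For almost every $r\in(1/2,1)$, formula \eqref{polar} and the divergence theorem give
\[
\int_0^{2\pi}N\,d\theta=\frac1{r^2}\int_{B_r}\Delta v\,dx\le CE(v)^{1/2}.
\]
Therefore $\int_{T_\e}N\,dx\le C\e E(v)^{1/2}$. By H\"older's inequality,
\[
c(g)\,\e\le\Big(\int_{T_\e}f_\e^{2/3}\,dx\Big)^3\le\Big(\int_{T_\e}L^2\,dx\Big)\Big(\int_{T_\e}N\,dx\Big)^2\le C\e^2E(v)^2.
\]
This is the lower bound in (i), and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

The argument follows Section \ref{sec4}. The rolled core is now a piece of a classical spindle surface of constant curvature.

\begin{proof}[Proof of Theorem \ref{thm2}]
{\it Step 1: The metric.} For $r\le r_0$ we have $A=\sin r$. In the annulus, write $r=r_0+\e s$. The equation $A''=-K_\e A$ gives
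\[
A=\sin r_0+O(\e),\qquad A'=\cos r_0-G(s)\sin r_0+O(\e).
\]
Since $G(1)<\cot r_0$, we have $A'>0$ for small $\e$. So $\gamma_\e$ is of the form \eqref{metric}. Furthermore, $I=\cos^2r_0-A'^2$ converges uniformly to
\[
I_0(s)=G(s)\sin r_0\,\big(2\cos r_0-G(s)\sin r_0\big)\ge G(s)\sin r_0\cos r_0.
\]
For the surface of revolution we have $X^2=\sin^2r_0+I$. As in \eqref{rad},
\begin{equation}\label{rev}
\lim_{\e\to0}\e W(\Psi_{\gamma_\e})=2\pi\sin^3r_0\int_0^1\frac{g^2}{\sin^2r_0+I_0}\,ds>0.
\end{equation}

{\it Step 2: A rolled core.} Let $\tau$ and $\varphi$ be latitude and longitude on the unit sphere. The disc $\{r\le r_0\}$ is isometric to the cap of radius $r_0$ centered at $\tau=\varphi=0$. This cap is contained in $\{|\tau|,|\varphi|\le r_0\}$. For $a\ge1$, define
\[
\Phi_a(\tau,\varphi)=\Big(\frac{\cos\tau}{a}\cos a\varphi,\ \frac{\cos\tau}{a}\sin a\varphi,\ \int_0^\tau\sqrt{1-a^{-2}\sin^2\xi}\,d\xi\Big).
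\]
The induced metric is $d\tau^2+\cos^2\tau\,d\varphi^2$. Hence $\Phi_a$ is a real analytic isometric immersion of a neighborhood of the closed cap. With a suitable choice of normal, its principal curvatures along the parallels and the meridians are $k$ and $1/k$, where
\[
k=\frac{\sqrt{a^2-\sin^2\tau}}{\cos\tau}\ge a.
\]

Let $\omega(\theta)$ be the angle between the boundary circle of the cap and the parallels. It does not depend on $a$. The tangential component of the second fundamental form on this circle is
\[
\sigma_a=k\cos^2\omega+k^{-1}\sin^2\omega\ge a\cos^2\omega.
\]
The circle has the equation $\cos\tau\cos\varphi=\cos r_0$, so it is tangent to a meridian only at its two points with $\tau=0$. Therefore $\sigma_a\to\infty$ at every other point.

{\it Step 3: Conclusion.} Fix $a$. For small $\e$, Lemma \ref{layer} and Remark \ref{glue} extend the second fundamental form of $\Phi_a$ to a smooth solution of \eqref{GC} on $\{r\le r_0+\e\}$. By Bonnet's theorem, this solution belongs to a smooth isometric immersion of $\gamma_\e$. From \eqref{layerE} and Step 1,
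\[
\limsup_{\e\to0}\ \e\min W
\le\sin^3r_0\int_0^1\!\!\int_0^{2\pi}\frac{g^2}{\sigma_a^2\sin^2r_0+I_0}\,d\theta\,ds
\le\sin r_0\;\mathcal J_{\cot r_0}(\sigma_a).
\]
By Lemma \ref{roll}, the right-hand side tends to zero as $a\to\infty$. The theorem now follows from \eqref{rev} and Lemma \ref{sym}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec6}

Let $f=\delta+r^{10}$ and $u=u_f$. The function $u$ is smooth and uniformly convex on $\overline B$. In the notation \eqref{kl},
\[
\kappa=\frac{\delta+r^{10}}{\delta+r^{10}/6}\in[1,6),\qquad |\lambda|\le6+35|\log r|.
\]
As $\delta\to0$, we have $\kappa\to6$ and $\lambda\to-6-35\log r$ for each $r\in(0,1]$. Set
\[
Q_\delta(\psi)=\int_B\big(|D^2\psi|^2+2\lambda\det D^2\psi\big)\,dx.
\]

\begin{lem}[An unstable direction]\label{unst}
For all small $\delta>0$, the linearized Monge-Amp\`ere equation $\cof D^2u:D^2\psi=0$ has a solution $\psi\in C^\infty(\overline B)$ with $Q_\delta(\psi)<0$.
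\end{lem}

\begin{proof}
We look for $\psi=q(r)\cos2\theta$. The equation becomes
\[
q''+\kappa\,(q'/r-4q/r^2)=0.
\]
The indicial roots at $r=0$ are $\pm2$. So there is a solution of the form $r^2$ times a power series in $r^{10}$ with positive constant term. For this solution, $\psi$ is smooth on $\overline B$.

The function $\mu=rq'/q$ satisfies $\mu(0)=2$ and
\begin{equation}\label{ric}
r\mu'=2(\kappa-1)-(\mu-2)(\mu+1+\kappa)=(3-\mu)(\mu+2+\kappa)-(6-\kappa).
\end{equation}
For $r>0$, the first expression is positive when $0<\mu\le2$, and the second is negative when $\mu=3$. Hence $2\le\mu<3$ on $[0,1]$. In particular $q>0$ on $(0,1]$. We normalize $q(1)=1$, and then $q\le r^2$.

By \eqref{ric}, $(r^5(3-\mu))'\le r^4(6-\kappa)$. Thus
\[
0<3-\mu(r)\le r^{-5}\int_0^rs^4(6-\kappa)\,ds\to0\qquad\text{as }\delta\to0.
\]
It follows that $q(r)\to r^3$ for each $r\in(0,1]$.

By \eqref{polar}, the components of $D^2\psi$ are
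\[
N=(\mu-4)\frac q{r^2}\cos2\theta,\qquad L=-\kappa N,\qquad M=-2(\mu-1)\frac q{r^2}\sin2\theta.
\]
They are bounded independently of $\delta$, and they converge to $-r\cos2\theta$, $6r\cos2\theta$ and $-4r\sin2\theta$, respectively. In the limit,
\[
\int_0^{2\pi}|D^2\psi|^2\,d\theta=69\pi r^2,\qquad \int_0^{2\pi}\det D^2\psi\,d\theta=-22\pi r^2.
\]
By dominated convergence,
\[
\lim_{\delta\to0}Q_\delta(\psi)=\pi\int_0^1\big(69+44(6+35\log r)\big)r^3\,dr
=\pi\Big(\frac{333}{4}-\frac{385}{4}\Big)=-13\pi.
\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\delta$ and $\psi$ as in Lemma \ref{unst}. The map $v\mapsto(\det D^2v,\,v|_{\p B})$ is smooth from $C^{2,\alpha}(\overline B)$ to $C^\alpha(\overline B)\times C^{2,\alpha}(\p B)$. Its derivative at $u$ is an isomorphism, by the Schauder theory \cite[Theorem 6.14]{GT}. The inverse function theorem therefore gives a smooth curve $v_t\in C^{2,\alpha}(\overline B)$ with $v_0=u$ and
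\[
\det D^2v_t=f\quad\text{in }B,\qquad v_t=u+t\psi\quad\text{on }\p B.
\]
Its derivative at $t=0$ solves the linearized equation with the boundary values of $\psi$, so it equals $\psi$. Lemma \ref{id} now gives
\[
E(v_t)-E(u)=Q_\delta(v_t-u)=t^2Q_\delta(\psi)+O(t^3)<0
\]
for all small $t\ne0$. The last assertion of the theorem follows from Lemma \ref{sym}.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thm4}]
{\it Step 1: Minimality.} Let $h$ be the tensor of an admissible function or immersion. By the regularity results recalled in Section \ref{sec2}, we may assume that $h$ is positive definite almost everywhere. Put $\phi=h-h^0$. The matrices $h$ and $h^0$ are positive definite with the same determinant $K$. By the arithmetic-geometric mean inequality, $\cof h^0:h\ge2K$. Hence
\[
\det\phi=2K-\cof h^0:h\le0.
\]
Since $|\phi|^2+2\det\phi=(\tr\phi)^2$, formula \eqref{ident} becomes
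\begin{equation}\label{pos}
\cE(h)-\cE(h^0)=\int_0^R\!\!\int_0^{2\pi}\big((\tr\phi)^2+2(1-\lambda)|\det\phi|\big)A\,d\theta\,dr.
\end{equation}
If $\lambda\le1$, the right-hand side is nonnegative.

{\it Step 2: Uniqueness.} Suppose that $\cE(h)=\cE(h^0)$. By \eqref{pos}, $\tr\phi=0$ and $(1-\lambda)\det\phi=0$ almost everywhere. Near $r=R$ we have $\lambda\le A'J<1$, because $J(R)=0$. So $\phi$ is trace free and has zero determinant near $r=R$, and therefore vanishes there.

Let $L,M,-L$ denote the components of $\phi$, and let $\xi$ be a primitive of $1/A$. The first two equations in \eqref{GC} read
\[
(A^2L)_\xi=-(A^2M)_\theta,\qquad (A^2M)_\xi=(A^2L)_\theta.
\]
By Weyl's lemma, $A^2(L-iM)$ is a holomorphic function of $\xi+i\theta$. It vanishes on an open set, and hence everywhere. Thus $h=h^0$. This determines $v$ up to an affine function. By Bonnet's theorem, it determines $\Psi$ up to a Euclidean motion.

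{\it Step 3: The two special cases.} If $\kappa\le1$, then $J\le0$ and so $\lambda<0$. If $K$ is nonincreasing, then
\[
X(r)^2\ge2K(r)\int_0^rAA'\,ds=K(r)A(r)^2,
\]
which says that $\kappa\le1$. This proves (i).

In case (ii), $N^0(r)^2$ is the mean of $f$ over $B_r$. It follows that $1\le\kappa\le e$ and $N^0(1)/N^0(r)\le e^{1/2}$. Moreover, $(\log N^0)'=(\kappa-1)/r$. Therefore
\[
J(r)\le(e+1)\int_r^1\frac{\kappa-1}{s}\,ds=(e+1)\log\frac{N^0(1)}{N^0(r)}\le\frac{e+1}{2}<2.
\]
We conclude that $\lambda=J-\kappa<1$, which proves (ii).
\end{proof}

\end{document}
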